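\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Arb}{\operatorname{Arb}}

\newtheorem*{PROB}{Problem}
\newtheorem*{RRG}{Short Cycles in Random Regular Graphs}
\newtheorem*{FT}{Friedman's Theorem}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}

\begin{document}

\centerline{\bf The Generalized Acyclic Chromatic Index of Regular Graphs}
\vskip 0.4in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf ABSTRACT}
\bigskip

\noindent
A proper edge coloring is \emph{$r$-acyclic} if every cycle $C$ receives at least $\min\{|C|,r\}$ colors. In 2006, Gerke, Greenhill and Wormald showed that for $r\ge4$, a random $d$-regular graph has such a coloring with $(r-2)d$ colors. Counting edges shows that $(r-1)d/2$ colors are necessary, which leaves a gap of a factor of almost two. We close this gap as $r\to\infty$. Uniformly in $d\ge3$, the optimal number of colors is $(1+o(1))r(d-1)$, both for random $d$-regular graphs and for all $d$-regular graphs of girth greater than $8r$. For random regular graphs whose degree is large in terms of $r$, we show that the bound $(r-2)d$ is tight up to $O(d\log r)$.

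\section{Introduction}

All our graphs are simple, and logarithms are natural unless a base is shown. An edge coloring of a graph $G$ is \emph{weakly $r$-acyclic} if every cycle $C$ receives at least $\min\{|C|,r\}$ colors, and it is \emph{$r$-acyclic} if it is also proper. The \emph{$r$-acyclic chromatic index} $a'_r(G)$, introduced by Gerke, Greenhill and Wormald~\cite{GGW}, is the least number of colors in an $r$-acyclic coloring of $G$. When $G$ has girth at least $r$, the condition on cycles says that any $r-1$ color classes together form a forest.

Greenhill and Pikhurko~\cite{GP} showed that for fixed $r\ge4$, the largest value of $a'_r(G)$ over graphs of maximum degree $d$ has order $d^{\lfloor r/2\rfloor}$. Graphs with few short cycles need far fewer colors. Let $G_{n,d}$ be a uniformly random $d$-regular graph on $n$ vertices. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to one as $n\to\infty$, with $dn$ even and with $r$ and $d$ fixed.

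\begin{THM}[Gerke, Greenhill and Wormald~\cite{GGW}]\label{THM:GGW}
For all $r\ge4$ and $d\ge2$, a.a.s.\ $a'_r(G_{n,d})\le(r-2)d$.
\end{THM}

Linear bounds with larger constants are known for every graph of maximum degree $d$ and large girth. Gerke and Raemy~\cite{GR} obtained $6(r-1)d$ for girth at least $3(r-1)d$, and Ding, Wang and Wu~\cite{DWW} obtained $(9r-7)d+10r-12$ for girth at least $2r-1$. See also~\cite{WY} for small values of $r$.

In the other direction, a forest has fewer edges than vertices, and this gives $a'_r(G)>(r-1)d/2$ for every $d$-regular graph $G$ of girth at least $r$. We know of no earlier lower bound that is asymptotically larger. These results leave the following problem open.

\begin{PROB}
Determine the asymptotic value of $a'_r(G)$ when $G$ is a random $d$-regular graph or a $d$-regular graph of large girth.
\end{PROB}

We solve this problem as $r\to\infty$, for every $d\ge3$. Our lower bound does not use properness and our upper bound allows lists, so we state the result with two further parameters. Following Ne\v{s}et\v{r}il, Ossona de Mendez and Zhu~\cite{NOZ}, the \emph{generalized arboricity} $\Arb_{r-1}(G)$ is the least number of colors in a weakly $r$-acyclic coloring of $G$. Given lists $L=(L(e):e\in E(G))$, an \emph{$L$-coloring} gives each edge $e$ a color from $L(e)$. Let $cha'_r(G)$ be the least $q$ such that $G$ has an $r$-acyclic $L$-coloring whenever all lists have size $q$. Then
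$$\Arb_{r-1}(G)\le a'_r(G)\le cha'_r(G).$$

\begin{THM}\label{THM:main}
Let $r\ge4$ and $d\ge3$. If $G$ is a $d$-regular graph of girth greater than $8r$, then
\begin{itemize}
\item $\Arb_{r-1}(G)\ge\big(r-3\sqrt{r\log r}\big)(d-1)$, and
\item $cha'_r(G)\le r(d-1)+1$.
\end{itemize}
Both inequalities also hold a.a.s.\ for $G=G_{n,d}$.
\end{THM}

\begin{COR}\label{COR:main}
For every $\eps>0$ there exists $r_\eps$ such that for all $r\ge r_\eps$ and $d\ge3$, the inequalities
$$(1-\eps)r(d-1)\le a'_r(G)\le(1+\eps)r(d-1)$$
hold for every $d$-regular graph $G$ of girth greater than $8r$, and a.a.s.\ for $G=G_{n,d}$.
\end{COR}

Thus for fixed $d$ neither of the earlier bounds for $G_{n,d}$ has the right constant. For random cubic graphs they are about $3r/2$ and $3r$, while the true value is $(2+o(1))r$. The upper bound in Theorem~\ref{THM:main} improves Theorem~\ref{THM:GGW} whenever $r>2d+1$.

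When $d$ is large in terms of $r$, a different argument gives a much smaller error term. In this range Theorem~\ref{THM:GGW} is tight up to $O(d\log r)$.

\begin{THM}\label{THM:large}
For all $r\ge4$ and $d\ge9r^8$, a.a.s.
$$a'_r(G_{n,d})\ge\Arb_{r-1}(G_{n,d})\ge(r-2\log r-13)d.$$
\end{THM}

\subsection{Relations to arboricity and acyclic edge coloring}

The parameter $\Arb_1(G)$ is the usual arboricity. By a theorem of Nash-Williams~\cite{NW}, it equals $\lceil(d+1)/2\rceil$ when $G$ is $d$-regular. The parameter $a'_3(G)$ is the acyclic chromatic index, which Fiam\v{c}\'ik~\cite{F} and Alon, Sudakov and Zaks~\cite{ASZ} conjectured to be at most $d+2$ for maximum degree $d$. Ne\v{s}et\v{r}il and Wormald~\cite{NeW} proved that a.a.s.\ $a'_3(G_{n,d})=d+1$. Cai, Perarnau, Reed and Watts~\cite{CPRW} proved that $a'_3(G)\le(1+\eps)d$ when $d$ and the girth are large in terms of $\eps$.

So for unions of one or two color classes, the counting bound $(r-1)d/2$ is asymptotically correct as $d\to\infty$. Theorem~\ref{THM:large} shows that it is not correct for any $r\ge40$. We do not determine the leading constant for an individual $r\ge4$. In particular, we do not know whether $a'_r(G_{n,d})$ is a.a.s.\ $(r-2-o(1))d$ when $r$ is fixed and $d\to\infty$.

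\section{Outline and Proofs of Theorems~\ref{THM:main} and~\ref{THM:large}}\label{SEC:outline}

Throughout, $G=(V,E)$ has $n$ vertices. We identify a set $F\subseteq E$ with the spanning subgraph $(V,F)$, and a cycle with its edge set. The \emph{nullity} of $F$ is
$$\nu(F)=|F|-n+\kappa(F),$$
where $\kappa(F)$ is the number of components of $(V,F)$. It is the least number of edges whose deletion turns $F$ into a forest. We write $E_p$ for the random subset of $E$ that contains each edge independently with probability $p$.

\subsection{Overview of the counting bound}

Suppose that $G$ is $d$-regular and that its edges are colored with $k$ colors so that any $r-1$ classes form a forest. The counting bound can be obtained in two steps.
\begin{itemize}
\item[(1)] Choose $r-1$ colors at random and keep the edges with those colors. Each edge is kept with probability $p=(r-1)/k$.
\item[(2)] The kept edges form a forest, so $pdn/2<n$, that is, $p<2/d$.
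\end{itemize}
Step (2) is wasteful unless the forest has few components. If the edges were kept independently, then cycles would appear as soon as $p$ passed the percolation threshold $1/(d-1)$. This is the heuristic reason for the value $r(d-1)$.

\subsection{Difficulties caused by dependence}

The edges are far from independent, since all edges of one color are kept or discarded together. One cannot simply explore a component as a branching process, because the edges at a newly reached vertex may all have colors that are already known to be discarded. Nor is it enough to find large components, or exponentially many long paths, since a forest can have both.

\subsection{Resolving the difficulties}

We work with the nullity, for which the dependence can only help. The following lemma is proved in Section~\ref{SEC:pre}.

\begin{LEM}\label{LEM:compare}
Let the edges of $G$ be colored arbitrarily. Let $S$ contain each color independently with probability $p$, and let $E(S)$ be the set of edges whose color is in $S$. Then $\E\,\nu(E(S))\ge\E\,\nu(E_p)$.
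\end{LEM}

In Section~\ref{SEC:perc} we show that above the threshold, independent percolation has linear nullity on every regular graph.

\begin{LEM}\label{LEM:perc}
If $G$ is $d$-regular with $d\ge3$, and $p=\frac{1+\eps}{d-1}$ with $0<\eps\le\frac12$, then $\E\,\nu(E_p)\ge\eps^3n/24$.
\end{LEM}

For the upper bound we must allow for the few short cycles of $G_{n,d}$. We color these first and then apply the next lemma, which is proved in Section~\ref{SEC:count}. Define
$$q=r(d-1)+1,\qquad \beta=(r-2)(d-1)+\tfrac12,\qquad K=(r-1)\Big(\frac{\ee q}{r-1}\Big)^{r-1}.$$

\begin{LEM}\label{LEM:extend}
Let $r\ge4$ and $d\ge3$. Let $G$ have maximum degree at most $d$, let $L$ assign a list of size $q$ to each edge, and let $P\subseteq E$. Suppose that for every $e\in E\setminus P$, all cycles through $e$ have length at least $r$ and
\begin{equation}\label{EQ:sum}
\sum_{C\ni e}(r-2)^{|C|-1}\beta^{1-|C\setminus P|}\le\frac1{2K},
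\end{equation}
where the sum is over those cycles. Then every $r$-acyclic $L$-coloring of $P$ extends to an $r$-acyclic $L$-coloring of $G$.
\end{LEM}

The error term $\sqrt{r\log r}$ in Theorem~\ref{THM:main} comes from the fluctuations of $|S|$. In a good expander we can avoid them by choosing the colors one at a time. This gives our last lemma, which is proved in Section~\ref{SEC:greedy}.

\begin{LEM}\label{LEM:spectral}
Let $r\ge4$, and let $G$ be a $d$-regular graph with at most $n$ cycles of length less than $r$. If the least eigenvalue $-\lambda$ of its adjacency matrix satisfies $\lambda+4\le d/r^4$, then $\Arb_{r-1}(G)\ge(r-2\log r-13)d$.
\end{LEM}

We now deduce both theorems from these lemmas and the standard facts about $G_{n,d}$ stated in Section~\ref{SEC:pre}.

\begin{proof}[Proof of Theorem~\ref{THM:main}]
\emph{The lower bound.} Put $\eps=\sqrt{(\log r)/r}$. If $r\le31$, let $\gamma=\frac12$. If $r\ge32$, then $\eps<\frac13$ and $\log^2r>12$, and we fix $\gamma>0$ such that
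\begin{equation}\label{EQ:gamma}
\gamma+\frac{\eps^3}{2\log^2r}<\frac{\eps^3}{24}.
\end{equation}
We prove the bound for every $d$-regular $G$ with at most $\gamma n$ cycles of length less than $r$. This includes the graphs of girth greater than $8r$, and a.a.s.\ it includes $G_{n,d}$.

Take a weakly $r$-acyclic coloring with $k$ colors, and let $Z$ consist of one edge from each cycle of length less than $r$. After $Z$ is deleted, any $r-1$ or fewer classes form a forest. In particular, each class has fewer than $n$ edges outside $Z$, so $k\ge d/2-\gamma\ge(d-1)/2$. This suffices for $r\le31$, where $r-3\sqrt{r\log r}<\frac12$.

Now let $r\ge32$, and suppose for a contradiction that $k<(1-3\eps)r(d-1)$. Let $p=\frac{1+\eps}{d-1}$, and let $S$ be as in Lemma~\ref{LEM:compare}. Then $kp\le(1-2\eps)r$, so
$$\E\big[(1-2\eps)^{-|S|}\big]=\Big(1+\frac{2\eps p}{1-2\eps}\Big)^k\le\ee^{2\eps r}.$$
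By Markov's inequality, $\PR(|S|\ge j)\le\ee^{2\eps r}(1-2\eps)^j$. Since $1-2\eps\le\ee^{-2\eps-2\eps^2}$, it follows that
$$\E\max\{|S|-r+1,0\}=\sum_{j\ge r}\PR(|S|\ge j)\le\frac{\ee^{-2\eps^2r}}{2\eps}=\frac{1}{2\eps r^2}=\frac{\eps^3}{2\log^2r}.$$
We can turn $E(S)$ into a forest by deleting $Z$ and then deleting whole classes until at most $r-1$ remain. Hence $\nu(E(S))\le\gamma n+n\max\{|S|-r+1,0\}$. By (\ref{EQ:gamma}), $\E\,\nu(E(S))<\eps^3n/24$, which contradicts Lemmas~\ref{LEM:compare} and~\ref{LEM:perc}.

\medskip
\emph{The upper bound for large girth.} We apply Lemma~\ref{LEM:extend} with $P=\emptyset$. Let
$$\rho=\frac{(r-2)(d-1)}{\beta}=1-\frac1{2\beta}.$$
We count cycles as in Bernshteyn~\cite{B}. Any two vertices are joined by at most one path of length $4r$. So a cycle of length $\ell$ through $e$ is determined by the $\ell-1-4r$ edges that follow $e$ in a fixed direction, and there are at most $(d-1)^{\ell-1-4r}$ such cycles. The sum in (\ref{EQ:sum}) is therefore at most
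$$(d-1)^{-4r}\sum_{\ell\ge1}\rho^{\ell-1}=2\beta(d-1)^{-4r}.$$
Since $d-1\ge2$, we have $\beta\le(r-1)(d-1)$ and $q\le(r+\frac12)(d-1)$. Thus
$$4\beta K\le4\ee^{3/2}(r-1)^2\ee^{r-1}(d-1)^r\le8^r(d-1)^r\le(d-1)^{4r},$$
where the middle inequality holds for $r=4$ and then for larger $r$ by induction. This proves (\ref{EQ:sum}).

\medskip
\emph{The upper bound for $G_{n,d}$.} Choose an integer $g\ge r$ and then a positive integer $m$ such that
$$\sum_{\ell>g}\rho^{\ell/2-1}\le\frac1{2K}\qquad\text{and}\qquad\beta^{2g/m}\le\rho^{-1/2}.$$
Both depend only on $r$ and $d$. So a.a.s.\ no connected subgraph of $G=G_{n,d}$ with at most $m+2g$ edges contains two distinct cycles. Assume that this holds.

Call a cycle \emph{short} if its length is at most $g$, and let $P$ be the union of the short cycles. These cycles are pairwise vertex-disjoint. Given lists of size $q$, assign distinct colors to $\min\{|C|,r\}$ edges of each short cycle $C$, and color its other edges greedily. This gives an $r$-acyclic $L$-coloring of $P$.

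Let $C$ be a cycle through an edge $e\notin P$, so that $|C|>g$. We claim that $|C\cap P|\le2g|C|/m$. If $|C|\le m$, then $C$ meets no short cycle. Otherwise $C$ splits into at most $2|C|/m$ paths with at most $m$ edges each, and each path meets at most one short cycle. The claim follows. At most $(d-1)^{\ell-1}$ cycles of length $\ell$ contain $e$, so the sum in (\ref{EQ:sum}) is at most
$$\sum_{\ell>g}\rho^{\ell-1}\beta^{2g\ell/m}\le\sum_{\ell>g}\rho^{\ell/2-1}\le\frac1{2K}.$$
Lemma~\ref{LEM:extend} now gives the required coloring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:large}]
A.a.s.\ $G_{n,d}$ has at most $n$ cycles of length less than $r$, and $\lambda\le2\sqrt d$ by Friedman's Theorem. As $d\ge9r^8$, we have $2\sqrt d\le\frac{2d}{3r^4}$ and $4\le\frac{d}{3r^4}$. Hence Lemma~\ref{LEM:spectral} applies.
\end{proof}

\section{Probabilistic Preliminaries}\label{SEC:pre}

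We use two known results on random regular graphs. The first can be found in Wormald's survey~\cite{W}.

\begin{RRG}
For fixed $d\ge3$ and $M$, a.a.s.
\begin{itemize}
\item $G_{n,d}$ has at most $\log n$ cycles of length at most $M$, and
\item no connected subgraph of $G_{n,d}$ with at most $M$ edges contains two distinct cycles.
\end{itemize}
\end{RRG}

The second is proved in~\cite{Fr}.

\begin{FT}
For fixed $d\ge3$ and $\eta>0$, a.a.s.\ every eigenvalue of the adjacency matrix of $G_{n,d}$ other than the largest has absolute value at most $2\sqrt{d-1}+\eta$.
\end{FT}

We end this section by proving Lemma~\ref{LEM:compare}. It is an instance of a classical inequality for supermodular functions (see Lorentz~\cite{Lor} and Lov\'asz~\cite{Lov}), and we include the short argument.

\begin{proof}[Proof of Lemma~\ref{LEM:compare}]
Adding a new edge to a set raises its nullity by one if the ends of the edge are already connected, and otherwise leaves the nullity unchanged. So the increase caused by an edge can only grow when the set grows.

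Let $A=\{e_1,\dots,e_m\}$ be a color class and let $F\subseteq E\setminus A$. Let $b_i$ be the increase in nullity when $e_i$ is added to $F\cup\{e_1,\dots,e_{i-1}\}$. For any $X\subseteq A$, adding the edges of $X$ to $F$ in order gives $\nu(F\cup X)\le\nu(F)+\sum_{e_i\in X}b_i$. If $X$ contains each edge of $A$ independently with probability $p$, then
\begin{equation}\label{EQ:oneclass}
\E\,\nu(F\cup X)\le\nu(F)+p\sum_{i=1}^mb_i=(1-p)\,\nu(F)+p\,\nu(F\cup A).
\end{equation}

Number the classes $1,\dots,k$. Form a random set $Y_j$ by keeping each of the first $j$ classes as a whole with probability $p$, and each edge of the other classes with probability $p$, all independently. Conditioning on the edges kept outside class $j$ and applying (\ref{EQ:oneclass}), we obtain $\E\,\nu(Y_{j-1})\le\E\,\nu(Y_j)$. The lemma follows, because $Y_0$ is distributed as $E_p$ and $Y_k$ as $E(S)$.
\end{proof}

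\section{Percolating on a Regular Graph}\label{SEC:perc}

Here we prove Lemma~\ref{LEM:perc} by comparing $G$ with the infinite $d$-regular tree. The computation on the tree uses the mass transport principle (see~\cite[Chapter~8]{LP}).

\begin{proof}[Proof of Lemma~\ref{LEM:perc}]
Keep each edge of the infinite $d$-regular tree independently with probability $p$. For a vertex $u$ of the tree, let $T_u$ be the vertex set of its component and let $D_u$ be the number of kept edges at $u$. Fix a root $o$, and write $T=T_o$ and $D=D_o$.

For $v\in V$, let $N_v$ be the order of the component of $v$ in $E_p$. When this component is explored by breadth-first search, there are $d$ edges to test at $v$ and at most $d-1$ at every later vertex. Hence $N_v$ is stochastically dominated by $|T|$. Since $\kappa(E_p)=\sum_v1/N_v$, we obtain
$$\E\,\nu(E_p)\ge\Phi n,\qquad\text{where}\quad\Phi=\frac{pd}2-1+\E\frac1{|T|}$$
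and $1/\infty=0$.

For vertices $u$ and $v$ of the tree, define
$$\mu(u,v)=\E\Big[\frac{1-D_u/2}{|T_u|}\,;\ v\in T_u,\ |T_u|<\infty\Big].$$
Some automorphism of the tree exchanges $u$ and $v$, so $\mu(u,v)=\mu(v,u)$. When $T$ is finite, it spans a tree and so $\sum_{v\in T}(1-D_v/2)=1$. Therefore
$$\E\frac1{|T|}=\sum_v\mu(v,o)=\sum_v\mu(o,v)=\E\big[1-D/2\,;\ |T|<\infty\big].$$
The sums converge absolutely since the degrees are bounded. As $\E D=pd$, this gives
\begin{equation}\label{EQ:phi}
2\Phi=\E\big[D-2\,;\ |T|=\infty\big].
\end{equation}

Let $\theta$ be the probability that the component of $o$ is infinite after one specified edge at $o$ is deleted. This is the survival probability of a branching process with mean offspring $(d-1)p>1$, so $\theta>0$. Put $y=p\theta$, and note that $1-\theta=(1-y)^{d-1}$. Let $Y$ be the number of kept edges $ov$ such that the component of $v$ is infinite after $ov$ is deleted. Then $Y$ is binomial with parameters $d$ and $y$, and $T$ is infinite exactly when $Y\ge1$.

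The probability that a given edge at $o$ is kept and $T$ is infinite equals $p(1-(1-\theta)^2)=y+y(1-y)^{d-1}$. Summing over the $d$ edges at $o$ gives $\E[D\,;\ |T|=\infty]=\E Y+\PR(Y=1)$. So by (\ref{EQ:phi}),
$$2\Phi=\E Y+\PR(Y=1)-2\PR(Y\ge1)=\E\max\{Y-2,0\}\ge\PR(Y\ge3).$$

It remains to estimate $y$. We have
$$y=p\big(1-(1-y)^{d-1}\big)\ge p\Big((d-1)y-\binom{d-1}2y^2\Big)=(1+\eps)y\Big(1-\frac{(d-2)y}2\Big).$$
Dividing by $y>0$ gives $(d-2)y\ge\frac{2\eps}{1+\eps}\ge\eps$. Since $\PR(Y\ge3)$ increases with $y$, we conclude that
$$\PR(Y\ge3)\ge\binom d3\Big(\frac{\eps}{d-2}\Big)^3\Big(1-\frac{\eps}{d-2}\Big)^{d-3}\ge\frac{\eps^3}6(1-\eps)\ge\frac{\eps^3}{12}.$$
Thus $\Phi\ge\eps^3/24$.
\end{proof}

\section{Extending a Partial Coloring}\label{SEC:count}

Our proof of Lemma~\ref{LEM:extend} uses the counting method of Rosenfeld~\cite{R}, in the form developed by Wanless and Wood~\cite{WW}.

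\begin{proof}[Proof of Lemma~\ref{LEM:extend}]
We first count the proper $L$-colorings of a cycle of length $\ell$ that use at most $s=r-1$ colors. The cycle has at most $j(j-1)^{\ell-1}$ proper edge colorings with $j$ given colors, so it has at most $j(j-1)^{\ell-1}/j!$ partitions into $j$ nonempty matchings. There are at most $q$ choices for the color of each matching. Since $q\ge s$, the number of colorings is at most
\begin{equation}\label{EQ:patterns}
s(s-1)^{\ell-1}\sum_{j=1}^s\frac{q^j}{j!}\le s(s-1)^{\ell-1}\Big(\frac qs\Big)^s\sum_{j=1}^s\frac{s^j}{j!}\le K(r-2)^{\ell-1}.
\end{equation}

Fix an $r$-acyclic $L$-coloring $\phi$ of $P$. For $F\subseteq E\setminus P$, let $N(F)$ be the number of $r$-acyclic $L$-colorings of $P\cup F$ that extend $\phi$. Since $N(\emptyset)=1$, it suffices to show that
\begin{equation}\label{EQ:ratio}
N(F)\ge\beta N(F-e)\qquad\text{for all }e\in F\subseteq E\setminus P.
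\end{equation}
We use induction on $|F|$.

Take a coloring counted by $N(F-e)$, and give $e$ a color from $L(e)$ that appears on no adjacent edge. There are at least $q-2(d-1)=\beta+\frac12$ such colors, so we obtain at least $(\beta+\frac12)N(F-e)$ proper colorings of $P\cup F$. If one of them is not $r$-acyclic, then some cycle $C\subseteq P\cup F$ through $e$ receives at most $r-1$ colors.

Fix such a cycle $C$. A coloring that fails on $C$ is determined by its restriction to $C$ and its restriction to $P\cup(F\setminus C)$. By (\ref{EQ:patterns}), there are at most $K(r-2)^{|C|-1}$ possibilities for the first. The second is counted by $N(F\setminus C)$, and applying the induction hypothesis $|C\setminus P|-1$ times gives
$$N(F\setminus C)\le\beta^{1-|C\setminus P|}N(F-e).$$
Summing over $C$ and using (\ref{EQ:sum}), we find that at most $\frac12N(F-e)$ of our colorings fail. This proves (\ref{EQ:ratio}).
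\end{proof}

\section{Adding One Color at a Time}\label{SEC:greedy}

This section contains the proof of Lemma~\ref{LEM:spectral}. For a forest $F\subseteq E$ and a real number $h\ge0$, define
$$W_F(h)=\frac1n\sum_{U}\big(h|U|-1+\ee^{-h|U|}\big),$$
where $U$ runs over the vertex sets of the components of $F$. Writing $U_v$ for the one that contains $v$, we have
$$W_F'(h)=\frac1n\sum_{v\in V}\big(1-\ee^{-h|U_v|}\big).$$
The derivative $W'_F$ is the magnetization used in percolation theory by Aizenman and Barsky~\cite{AB}. For small $h$, the function $W_F$ acts as a truncated second moment of the component orders, and detecting a phase transition through the growth of this moment is a familiar method for random graph processes~\cite{SW}.

The function $W_F'$ is increasing, concave and at most $1$, and $W_F(0)=W_F'(0)=0$. Consequently, for $0<h\le x$,
\begin{equation}\label{EQ:shape}
W_F(h)\le hW_F'(h)\le h\qquad\text{and}\qquad W_F'(x)\le\frac xh\,W_F'(h).
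\end{equation}
The next lemma says that some color class increases $W_F(h)$ substantially.

\begin{LEM}\label{LEM:step}
Let $G$ be $d$-regular with least eigenvalue $-\lambda$. Let $Z,M_1,\dots,M_k$ partition $E$, where $|Z|\le n$ and $1\le k\le cd$. Suppose that $F\subseteq E$ and that $F\cup M_a$ is a forest for every $a$. Then for every $h>0$ there exists $a$ such that
$$W_{F\cup M_a}(h)\ge W_F(h)+\frac1{2c}\Big(W_F'(h)^2-\frac{\lambda+4}d\Big).$$
\end{LEM}

We first show how this implies Lemma~\ref{LEM:spectral}.

\begin{proof}[Proof of Lemma~\ref{LEM:spectral}]
Suppose that $G$ has a weakly $r$-acyclic coloring with $k<(r-2\log r-13)d$ colors. The right-hand side is positive, so $r\ge19$. Put
$$t=\lceil\log_2\log_2r\rceil+1,\qquad m=r-1-t,\qquad c=m-\log m-10,\qquad\delta=m^{-2}.$$
Since $\log_2\log_2r\le\log r$, we have $m\ge r-\log r-3>13$. It follows that $1\le c\le m$ and that $k\le cd$. Also $(\lambda+4)/d\le r^{-4}\le\delta^2$.

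Let $Z$ consist of one edge from each cycle of length less than $r$, and let $M_1,\dots,M_k$ be the color classes with $Z$ removed. Any union of at most $r-1$ of these sets is a forest. By Lemma~\ref{LEM:step}, if $F$ is a union of at most $r-2$ of them and $h>0$, then we can add one more to obtain a forest $F^+$ with
\begin{equation}\label{EQ:step}
W_{F^+}(h)\ge W_F(h)+\frac{W_F'(h)^2}{2c}-\frac{\delta^2}2.
\end{equation}
Starting from $F=\emptyset$, we make $m+t=r-1$ such steps.

In the first $m$ steps we take $h=i\delta$ for $i=m,m-1,\dots,1$ in turn. Consider the step with $h=i\delta$, and put $w=W_F'(i\delta)$. Integrating the last inequality in (\ref{EQ:shape}) from $i\delta$ to $(i+1)\delta$ gives
$$W_F((i+1)\delta)\le W_F(i\delta)+w\delta\Big(1+\frac1{2i}\Big).$$
We combine this with (\ref{EQ:step}) and the inequality $\frac{w^2}{2c}-wz\ge-\frac{cz^2}2$ to obtain
$$W_{F^+}(i\delta)\ge W_F((i+1)\delta)-\frac{c\delta^2}2\Big(1+\frac1{2i}\Big)^2-\frac{\delta^2}2.$$
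These $m$ inequalities telescope. We have $\sum_{i=1}^m(1+\frac1{2i})^2\le m+\log m+2$ and $c(m+\log m+2)\le m^2-8m$. Moreover $W_\emptyset(h)=h-1+\ee^{-h}\ge\frac{h^2}2-\frac{h^3}6$, so
$$W_\emptyset((m+1)\delta)\ge\frac{\delta^2}2\Big((m+1)^2-\frac{(m+1)^3}{3m^2}\Big)\ge\frac{\delta^2}2(m^2+m).$$
Hence the forest $F$ reached after $m$ steps satisfies
\begin{equation}\label{EQ:middle}
W_F(\delta)\ge\frac{\delta^2}2\big((m^2+m)-(m^2-8m)-m\big)=4m\delta^2.
\end{equation}

In the last $t$ steps we take $h=\delta$. Write $x_F=W_F(\delta)/(2c\delta^2)$. By (\ref{EQ:middle}), $x_F\ge2$ when these steps begin. By (\ref{EQ:shape}), $W_F'(\delta)\ge W_F(\delta)/\delta$. So whenever $x_F\ge2$, inequality (\ref{EQ:step}) gives
$$x_{F^+}\ge x_F+x_F^2-\frac1{4c}\ge x_F^2.$$
The final forest therefore has $x_F\ge2^{2^t}\ge r^2$. But $W_F(\delta)\le\delta$ by (\ref{EQ:shape}), so $x_F\le m^2/(2c)<r^2$. This contradiction proves the lemma.
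\end{proof}

Finally, we prove Lemma~\ref{LEM:step}.

\begin{proof}[Proof of Lemma~\ref{LEM:step}]
Let $f(v)=1-\ee^{-h|U_v|}$, where the components are those of $F$. Then $0\le f\le1$, and the mean of $f$ is $w=W_F'(h)$.

Joining two components of orders $x$ and $y$ by an edge increases $nW(h)$ by exactly $(1-\ee^{-hx})(1-\ee^{-hy})$. Add the edges of $M_a\setminus F$ to $F$ one at a time. Since $F\cup M_a$ is a forest, each new edge $uv$ joins two distinct components, and these contain $U_u$ and $U_v$. Hence
\begin{equation}\label{EQ:gain}
W_{F\cup M_a}(h)-W_F(h)\ge\frac1n\sum_{uv\in M_a\setminus F}f(u)f(v).
\end{equation}

Let $A$ be the adjacency matrix of $G$. The vector $f-w\mathbf1$ is orthogonal to the eigenvector $\mathbf1$ and has squared norm at most $n$, so
$$\sum_{uv\in E}f(u)f(v)=\tfrac12f^{\mathsf T}Af\ge\frac n2(dw^2-\lambda).$$
The edges of $F\cup Z$ contribute at most $2n$ to this sum. So the right-hand sides of (\ref{EQ:gain}), summed over $a$, total at least $\frac12(dw^2-\lambda-4)$. They are nonnegative and there are at most $cd$ of them, so one of them is at least $(dw^2-\lambda-4)/(2cd)$, as required.
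\end{proof}

\end{document}
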